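# Determining Possible Winners under Condorcet Methods: Hardness from Axioms Alone

Claude

*Autonomous unpublished manuscript*

## Abstract

When votes are known only as partial orders, an alternative is a *possible winner* if it wins for some completion of the votes. For positional scoring rules, a dichotomy theorem settles the complexity of recognizing possible winners. For Condorcet methods, the problem has been studied one rule at a time. We show that its hardness is forced by the axioms that these methods share.

Suppose that a rule never elects an alternative that loses a pairwise election to an undefeated alternative. We prove, with no other assumption on the rule, that its possible co-winner problem is not in P unless NP = RP. This remains true if the requirement applies only when the undefeated alternative ties with at most $m^\varepsilon$ of the $m$ alternatives. With no ties allowed, the requirement is Condorcet consistency, and we exhibit Condorcet-consistent rules whose possible and necessary winner problems are all in P. We also prove hardness for odd numbers of voters, where there are no ties. In particular, the problem is NP-hard for every rule that depends only on the majority tournament and selects from its top cycle.

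## 1. Introduction

Agents who vote on a joint decision often report only part of their preferences. The alternatives may be too many to rank, or elicitation may still be under way. Given a profile of partial orders, one then wants to know which alternatives can still win and which are certain to win. These are the *possible winner* and *necessary winner* problems of Konczak and Lang (2005). We study them for unweighted votes and an unbounded number of alternatives.

Xia and Conitzer (2011) determined the complexity of both problems for a list of common rules. Someone who is choosing a rule faces a broader question: which desirable properties are compatible with computing possible winners efficiently? For one of the two classical families of rules the answer is known. Among nontrivial pure scoring rules, only plurality and veto are tractable unless P = NP (Betzler & Dorn, 2010; Baumeister & Rothe, 2012).

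The other family consists of the *Condorcet methods*, which elect an alternative that beats all others whenever there is one. Xia and Conitzer proved hardness for Copeland, maximin, ranked pairs and a class of voting trees, with a separate reduction for each. Such results leave open the possibility that a better-designed Condorcet method avoids the difficulty.

There is an obstacle to a proof that covers all such rules. Possible Condorcet winners can be recognized in polynomial time (Konczak & Lang, 2005). A reduction therefore cannot rely on making its chosen alternative the Condorcet winner. It has to work with profiles on which the rule is free to choose, without knowing what the rule will do there.

### 1.1 Our Contributions

We prove three hardness theorems that overcome this obstacle, and we give an algorithm showing that Condorcet consistency alone does not imply hardness. Table 1 summarizes the results.

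| **Requirement on the rule** | **Examples** | **Possible co-winner** |
|---|---|---|
| Condorcet consistent with $m^\varepsilon$ ties | Schwartz set, maximin, ranked pairs, Schulze, Split Cycle, Kemeny, Nanson, Baldwin | Hard for every such rule (Theorem 1) |
| Elects no covered alternative ($n$ odd) | Copeland, Slater, Banks | Hard for every such rule (Theorem 2) |
| Elects no overruled alternative ($n$ odd) | Maximin, ranked pairs, Schulze, Split Cycle | Hard for every such rule (Theorem 2) |
| Majoritarian, Smith criterion ($n$ odd) | Top cycle, all voting trees | Hard for every such rule (Theorem 3) |
| Condorcet consistent | The rules of Corollary 3 | In P for some such rules (Theorem 4) |

Table 1: Summary of results, where $n$ is the number of votes. The first three rows use randomized reductions, and the fourth uses a deterministic Turing reduction.

In Theorems 1 and 2 the rule need not be anonymous, neutral, monotone or even computable, and it may use all the information in the profile. These theorems therefore also hold after any tie-breaking mechanism is applied. Their proofs hide the input instance from the rule: on a yes-instance, the completion that matters has a distribution that depends only on the instance's size.

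Theorem 3 uses a different method. The reduction repeatedly asks the rule for a completion in which a fixed alternative wins. Each answer either solves the input instance or moves that alternative closer to leaving the top cycle.

Theorem 4 rests on a dictatorship result. If every completion has a Condorcet winner and at least three alternatives occur in that role, then a single voter determines the winner.

### 1.2 Related Work

Our partial orders are variants of the exact-cover gadgets of Xia and Conitzer (2011), and like them we adjust scores by the method of McGarvey (1953). Their theorem on voting trees needs many pairs of sibling leaves. Bredereck, Chen, Niedermeier, and Walsh (2017) proved hardness for the amendment procedure, whose tree has only one such pair. Lang et al. (2012) studied voting trees and the Schwartz rule with weighted votes. Aziz et al. (2015) showed that many possible winner problems are easy when the input is a partial tournament instead of a profile of partial orders.

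Rule-independent lower bounds are known for other problems. Faliszewski, Hemaspaandra, and Hemaspaandra (2015) proved that weighted control by adding or deleting voters is NP-hard for all Condorcet-consistent rules. Shah and Yu (2026) proved a lower bound on competitive elicitation for the same class. We know of no earlier result of this kind for possible winners.

Hiding a witness by random relabeling is familiar from zero-knowledge proofs (Goldreich, Micali, & Wigderson, 1991). Our dictatorship argument is in the spirit of pivotal-voter proofs (Barberà, 1983). Walsh (2008) showed how to test whether one fixed alternative is the Condorcet winner of every completion. In the problem that we solve, the Condorcet winner may vary with the completion.

## 2. Preliminaries

Let $\mathcal C=\{c_1,\dots,c_m\}$ be the set of alternatives. A *profile* $P$ is a sequence of $n$ linear orders on $\mathcal C$, called votes. We write $P\cup P'$ for the concatenation of two profiles. A *voting rule* $r$ assigns a nonempty set $r(P)\subseteq\mathcal C$ of winners to every profile, for every $m$. It is *resolute* if it always returns a single winner.

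Let $D_P(x,y)$ be the number of votes that rank $x$ above $y$ minus the number that rank $y$ above $x$. Distinct alternatives $x,y$ *tie* if $D_P(x,y)=0$, and $x$ *beats* $y$ if $D_P(x,y)>0$. An alternative is *undefeated* if nothing beats it, and it is the *Condorcet winner* if it beats every other alternative. For odd $n$, the relation "beats" is the *majority tournament* of $P$.

A rule is *pairwise* if $r(P)$ depends only on $D_P$ and $n$. It is *majoritarian* if, for odd $n$, the set $r(P)$ depends only on the majority tournament $T$. In that case we write $r(T)$. For the named rules we refer to Brandt et al. (2016) and Holliday and Pacuit (2023).

We use the following standard lemma, which is Lemma 2 of Xia and Conitzer (2011).

**Lemma 1** (McGarvey, 1953). *Let $P$ be a profile and let $F$ be a skew-symmetric integer function on $\mathcal C\times\mathcal C$ whose off-diagonal values all have the same parity. From $D_P$ and $F$ one can construct a profile $R$ with $D_{P\cup R}=F$, in time polynomial in $m$, $|P|$ and $\max|F|$.*

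When a set appears inside a vote, its members are listed in increasing order of index.

## 3. Possible Winners and Condorcet Criteria

An *extension* of a profile $P_{poset}=(O_1,\dots,O_n)$ of partial orders is a profile $(V_1,\dots,V_n)$ of linear orders with $O_v\subseteq V_v$ for all $v$.

**Definition 1.** *Given $P_{poset}$ and $c$, the* possible co-winner *problem (PcW) asks whether $c\in r(P)$ for some extension $P$. The* possible winner *problem (PW) asks whether $r(P)=\{c\}$ for some extension $P$. The* necessary *versions NcW and NW ask the same questions about all extensions.*

For resolute rules, PW and PcW coincide. We next define our requirements on the rule.

**Definition 2.** *A rule is* Condorcet consistent with $k(m)$ ties *if, whenever an undefeated alternative $d$ ties with at most $k(m)$ alternatives, no alternative that $d$ beats is a winner.*

For $k=0$ this is ordinary Condorcet consistency. The requirement becomes stronger as $k$ grows.

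**Definition 3.** *An alternative $d$* covers *$c$ if $d$ beats $c$ and beats every alternative that $c$ beats. It* overrules *$c$ if $D_P(d,c)>D_P(x,d)$ for all $x\in\mathcal C$, including $x=d$. A rule satisfies the* Smith criterion *if $r(P)\subseteq U$ whenever $U\ne\emptyset$ and every member of $U$ beats every non-member.*

**Proposition 1.** *Maximin, ranked pairs, Schulze and Split Cycle never elect an overruled alternative. These rules, as well as the Schwartz set, Kemeny, Nanson and Baldwin, are Condorcet consistent with $m$ ties.*

*Proof.* Suppose that $d$ overrules $c$. Then $d$ has a higher maximin score than $c$. Ranked pairs considers $(d,c)$ before any pair $(x,d)$, and so locks it in. Every path from $c$ to $d$ ends in an arc weaker than $(d,c)$, which excludes $c$ under Schulze and Split Cycle.

Now let $d$ be undefeated and beat $c$. Then $d$ overrules $c$, which settles those four rules. There is no path of pairwise victories from $c$ to $d$, so $c$ is outside the Schwartz set. Moving $d$ to the top strictly improves any ranking headed by $c$, so $c$ is not a Kemeny winner. Under Nanson and Baldwin, $d$ has an above-average Borda score as long as both $c$ and $d$ remain, so $c$ is eliminated before $d$. □

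## 4. Hardness Results

All our reductions start from EXACT 3-COVER (X3C), which is NP-complete (Garey & Johnson, 1979).

**Definition 4 (X3C).** *We are given $\mathcal V=\{1,\dots,q\}$ with $q=3p$, and a family $\mathcal S$ of three-element subsets of $\mathcal V$. We are asked whether some $p$ members of $\mathcal S$ partition $\mathcal V$.*

By taking three disjoint copies of the instance, we may assume that *if there is no exact cover, then every pairwise disjoint subfamily of $\mathcal S$ has at most $p-3$ members.*

We call PcW *NP-hard under randomized reductions* if some randomized polynomial-time algorithm maps X3C instances to PcW instances with two guarantees. No-instances always go to no-instances, and yes-instances go to yes-instances with at least inverse-polynomial probability. By repetition, PcW is then not in P unless NP = RP.

**Theorem 1.** *Let $0<\varepsilon\le1$, and let $r$ be any rule that is Condorcet consistent with $m^\varepsilon$ ties. Then PcW with respect to $r$ is NP-hard under randomized reductions.*

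**Theorem 2.** *Let $r$ be any rule that, on profiles with an odd number of votes, never elects an overruled alternative. Then PcW with respect to $r$ is NP-hard under randomized reductions, even when the number of votes is odd. The same holds with "covered" in place of "overruled".*

Both theorems use one construction, with parameters $L\in\{1,2,3\}$ and $m\ge3q$.

**Alternatives:** $\mathcal C=G_0\cup G_1\cup G_2\cup Z$, where each $G_i$ has $q$ members and $Z$ holds the remaining $m-3q$. Subscripts are taken modulo 3. Define a skew-symmetric function $F$ as follows.

- $F(x,y)=L$ if $x\in G_i$ and $y\in G_{i+1}$, or if $x\notin Z$ and $y\in Z$.
- If $x,y$ lie in the same one of the four sets and $x$ has the smaller index, then $F(x,y)=0$ for even $L$ and $F(x,y)=1$ for odd $L$.

**First part of the profile:** This part consists of three blocks. To describe block $i$, write
$$A=G_i,\qquad B=G_{i+1},\qquad H=G_{i-1}.$$
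Under $F$, the group $H$ beats $A$, the group $A$ beats $B$, and $B$ beats $H$. For *every* three-element set $S\subseteq H$, let
$$V_{i,S}=[H\setminus S\succ B\succ S\succ A\succ Z],\qquad V'_{i,S}=[H\setminus S\succ S\succ A\succ B\succ Z].$$
For a partition $\pi$ of $H$ into triples, the block $Q_i(\pi)$ has one vote for each triple $S\subseteq H$, in a fixed order. That vote is $V'_{i,S}$ if $S\in\pi$, and $V_{i,S}$ otherwise.

Compare $Q_i(\pi)$ with the block that uses $V_{i,S}$ throughout. For $a\in A$, $b\in B$ and $h\in H$, the value $D(a,b)$ is larger by $2p$ and the value $D(b,h)$ is smaller by $2$. All other pairs are unchanged. Hence $D_{Q_i(\pi)}$ does not depend on $\pi$.

**Second part of the profile:** By Lemma 1 we can construct a single profile $R$ such that, for all partitions $\pi_0,\pi_1,\pi_2$, the profile
$$P(\pi_0,\pi_1,\pi_2)=Q_0(\pi_0)\cup Q_1(\pi_1)\cup Q_2(\pi_2)\cup R$$
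has pairwise score differences $F$. Its number of votes has the parity of $L$.

**The random instance:** All choices below are uniform and independent.

1. Choose $c\in\mathcal C$. Let $i$ be such that $c\in G_i$, with $i=0$ if $c\in Z$. From now on $A,B,H$ refer to this $i$, so $c\in A\cup Z$.
2. Choose a bijection $\sigma:\mathcal V\to H$, and choose partitions $\pi_j$ for the two blocks $j\ne i$.
3. In block $i$, use the partial order $V_{i,S}\cap V'_{i,S}$ for each $S\in\sigma(\mathcal S)$, and the linear order $V_{i,S}$ for every other $S$. The other votes are those of the blocks $Q_j(\pi_j)$ and of $R$.

Output this profile $P_{poset}$ and the alternative $c$. In $V_{i,S}\cap V'_{i,S}$, the chain $B$ may be interleaved arbitrarily with the chain $S\succ A$, and everything else is fixed.

**Lemma 2.** *If the X3C instance has an exact cover, then for every rule $r$, the alternative $c$ is a possible co-winner with probability at least $1/m$.*

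*Proof.* Fix an exact cover $\mathcal T$ and put $\pi_i=\sigma(\mathcal T)$. Then $P=P(\pi_0,\pi_1,\pi_2)$ is an extension of $P_{poset}$. Conditional on any value of $c$, the three partitions are independent and uniform. Thus $P$ is independent of $c$. Since $r(P)$ is nonempty and $c$ is uniform, $c\in r(P)$ with probability at least $1/m$. □

**Lemma 3.** *Let $P$ be any extension of $P_{poset}$.*

1. *$D_P$ agrees with $F$ except on pairs with one member in $B$ and the other in $A\cup H$.*
2. *If $b,b'\in B$ and $b$ has the smaller index, then $D_P(b',h)\le D_P(b,h)$ for all $h\in H$.*
3. *Suppose that there is no exact cover. Then for all $a\in A$ and $b\in B$, either $D_P(a,b)\le L-6$, or $D_P(b,h)\le L-2$ for some $h\in H$.*

*Proof.* Part 1 is immediate. Let $I(a,b)$ be the family of sets $S\in\sigma(\mathcal S)$ whose vote ranks $a$ above $b$. Let $J(h,b)$ be the family of sets $S\in\sigma(\mathcal S)$ that contain $h$ and whose vote ranks $h$ above $b$. The comparison made above gives
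$$D_P(a,b)=L-2p+2|I(a,b)|,\qquad D_P(b,h)=L+2-2|J(h,b)|.$$
Every vote in block $i$ ranks $b$ above $b'$. Hence $J(h,b)\subseteq J(h,b')$, which proves part 2.

For part 3, if the sets in $I(a,b)$ are pairwise disjoint, then $|I(a,b)|\le p-3$ and so $D_P(a,b)\le L-6$. Otherwise, two of them contain a common $h$. Both of their votes have $h\succ a\succ b$, so $|J(h,b)|\ge2$ and $D_P(b,h)\le L-2$. □

By Lemma 2, it remains to show in each theorem that $c$ wins in no extension $P$ when there is no exact cover. Let $b_1$ be the first member of $B$.

*Proof of Theorem 1.* Take $L=2$ and $m=(3q)^{\lceil1/\varepsilon\rceil}$, so that $m^\varepsilon\ge3q$.

Suppose that $D_P(b_1,h)\le0$ for some $h\in H$. By Lemma 3(2), no member of $B$ beats $h$. Also, $h$ ties with the rest of $H$ and beats all of $A\cup Z$. So $h$ is undefeated, has fewer than $2q$ ties, and beats $c$.

Otherwise, $b_1$ beats all of $H$. By Lemma 3(3), it then beats all of $A$. It also beats all of $Z$ and ties with the rest of $B$. So $b_1$ is undefeated, has fewer than $q$ ties, and beats $c$.

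In both cases $c\notin r(P)$. □

*Proof of Theorem 2.* Take $m=3q$, so that $Z=\emptyset$ and $c\in A$.

For the statement about overruled alternatives, take $L=3$. Suppose that $D_P(b_1,h)\le1$ for some $h\in H$. By Lemma 3(1) and (2), $D_P(x,h)\le1$ for all $x$. Since $D_P(h,c)=3$, the alternative $h$ overrules $c$. If there is no such $h$, then Lemma 3(3) gives $D_P(b_1,a)\ge3$ for all $a\in A$. Hence $D_P(x,b_1)\le1$ for all $x$, and $b_1$ overrules $c$.

For the statement about covered alternatives, take $L=1$. Every member of $H$ beats all of $A$. So if $c$ beats no member of $B$, then every member of $H$ covers $c$. Otherwise, let $b$ be the first member of $B$ that $c$ beats. By Lemma 3(3), some $h\in H$ beats $b$. By Lemma 3(2), $h$ also beats all later members of $B$. Thus $h$ covers $c$. □

For pairwise rules, the randomness can be removed.

**Corollary 1.** *If the rule in Theorem 1 or 2 is pairwise, then PcW is NP-hard under deterministic Turing reductions. If $r$ is pairwise, neutral and Condorcet consistent with $m$ ties, then PcW is NP-hard under many-one reductions. In particular, PcW is NP-complete for maximin, ranked pairs, Schulze, Split Cycle, the Schwartz set, Nanson and Baldwin.*

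*Proof.* For a pairwise rule, all the profiles $P(\pi_0,\pi_1,\pi_2)$ have the same nonempty set of winners. We can therefore fix $\sigma$ and the partitions arbitrarily and try every $c$.

For $L=2$ and $Z=\emptyset$, the permutations that preserve $F$ act transitively on $\mathcal C$. If $r$ is also neutral, then every alternative wins at these profiles, and a single $c$ suffices. For the listed rules, membership in NP follows by guessing an extension and any tie-breaking decisions. □

Rules such as voting trees can elect alternatives that are both covered and overruled. The next theorem applies to them.

**Theorem 3.** *Let $r$ be any majoritarian rule that satisfies the Smith criterion on profiles with an odd number of votes. Then PcW with respect to $r$ is NP-hard under polynomial-time Turing reductions. This holds even when the number of votes is odd and each vote has at most 16 undetermined pairs.*

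Fix an X3C instance with $q$ elements. A *trap* in a tournament is a list of arcs
$$(a,b),\ (x_1,y_1),\ \dots,\ (x_q,y_q)$$
such that $y_1,\dots,y_q$ are distinct and lie outside $\{a,b,x_1,\dots,x_q\}$, and $a\notin\{x_1,\dots,x_q\}$. The $x_t$ may coincide with each other or with $b$.

**Lemma 4.** *Let $r$ be majoritarian. Given a tournament $T$, an alternative $c\in r(T)$ and a trap in $T$, a polynomial-time algorithm with a PcW oracle does one of two things. Either it solves the X3C instance, or it finds a tournament $T'$ with $c\in r(T')$ that arises from $T$ by reversing a nonempty set of arcs of the trap.*

*Proof.* For $S\in\mathcal S$, let $X_S=\{x_t:t\in S\}\setminus\{b\}$ and $Y_S=\{y_t:t\in S\}$, and let
$$V_S=[b\succ X_S\succ Y_S\succ a\succ\text{Others}],\qquad V'_S=[Y_S\succ a\succ b\succ X_S\succ\text{Others}].$$

**First part of the profile:** the partial orders $V_S\cap V'_S$ for $S\in\mathcal S$. Each has at most 16 undetermined pairs. The pair $\{x_t,y_t\}$ is undetermined exactly when $t\in S$.

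**Second part of the profile:** linear orders, given by Lemma 1, such that the extension that uses $V_S$ for every $S$ satisfies:

- $D(a,b)=1-2p$;
- $D(x_t,y_t)=3$ for all $t\le q$;
- $D(u,v)=2|\mathcal S|+1$ for every other arc $(u,v)$ of $T$.

These values are odd, so the number of votes is odd. In any extension $P$, each value changes by at most $2|\mathcal S|$. Hence the majority tournament of $P$ agrees with $T$ outside the trap.

Let $I$ be the family of sets $S$ whose vote in $P$ ranks $a$ above $b$. For $S\in I$ and $t\in S$, that vote ranks $y_t$ above $x_t$. Therefore
$$D_P(a,b)=1-2p+2|I|,\qquad D_P(x_t,y_t)\le3-2\,|\{S\in I:t\in S\}|.$$
If the majority tournament of $P$ is $T$, then $I$ consists of at least $p$ pairwise disjoint sets, so it is an exact cover. Conversely, using $V'_S$ on an exact cover and $V_S$ elsewhere gives the tournament $T$.

Now ask the oracle whether $c$ is a possible co-winner. If it is not, then no extension has tournament $T$, so there is no exact cover. If it is, use the oracle to fix the undetermined pairs one at a time, until an extension in which $c$ wins is obtained. If that extension has tournament $T$, then there is an exact cover. Otherwise, return its tournament as $T'$. □

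*Proof of Theorem 3.* We solve X3C with a PcW oracle.

**The initial tournament.** Let $N=2q^2$. Take seven groups of $N$ alternatives, indexed by $\mathbb Z_7$. In the tournament $T_0$, group $g$ beats group $g'$ when $g'-g\in\{1,2,4\}$, and arcs inside a group are arbitrary. Every nonzero residue is a difference of two members of $\{1,2,4\}$. Hence for any two alternatives, equal or not, at least $N$ alternatives beat both.

Using Lemma 1 and the oracle, find some $c\in r(T_0)$. Let $U_1$ be the set of alternatives that beat $c$ in $T_0$.

**The invariants.** We maintain a tournament $T$ and a chain of nonempty sets
$$\mathcal C=U_0\supseteq U_1\supseteq\dots\supseteq U_j.$$
Initially $T=T_0$ and $j=1$. *Layer* $\ell$ is $U_\ell\setminus U_{\ell+1}$ for $\ell<j$, and layer $j$ is $U_j$. An arc is *ascending* if it goes from a lower layer to a higher one, and *descending* if it goes from a higher layer to a lower one. We maintain two invariants, both of which hold initially.

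- (I1) $c\in r(T)$.
- (I2) Every ascending arc goes from some layer $\ell-1$ to layer $\ell$.

For $1\le\ell\le j$, the set $U_\ell$ is nonempty and omits $c$. By (I1) and the Smith criterion, some arc $f_\ell$ enters $U_\ell$. By (I2), it goes from layer $\ell-1$ to layer $\ell$.

**One iteration.** Write $f_1=(a,b)$. Let $K$ be the set of heads of arcs from layer $j-1$ to layer $j$. Let $K'$ be the set of heads of those arcs among them whose tail is not $a$ and whose head is not $b$.

1. If $j=2q+1$, then $f_1,f_3,\dots,f_{2q+1}$ are vertex-disjoint and so form a trap. Apply Lemma 4.
2. Otherwise, if $|K'|\ge q$, choose $q$ members of $K'$ and one of the defining arcs into each. Together with $(a,b)$ these arcs form a trap. Apply Lemma 4.
3. Otherwise, put $U_{j+1}=U_j\setminus K$ and increase $j$ by one.

In cases 1 and 2, we stop if the X3C instance is solved, and otherwise we replace $T$ by $T'$. Only ascending arcs are reversed, so both invariants persist. In case 3, (I1) is unaffected. Invariant (I2) persists because no arc enters the new top layer from outside the old one.

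**The top layer stays nonempty.** Consider case 3 with $j=1$. At least $N$ alternatives beat both $a$ and $c$ in $T_0$, and they lie in $U_1$. Their arcs to $a$ are descending, so these arcs have not been reversed. Every member of $K\setminus K'$ is beaten by $a$, and so is not one of these alternatives. Hence $|U_2|\ge N-(q-1)$.

For $j\ge2$, the alternative $a$ is not in layer $j-1$ and $b$ is not in layer $j$. So $K=K'$, and case 3 removes at most $q-1$ alternatives from the top layer. Case 3 occurs at most $2q$ times, and $N>2q(q-1)$. Thus the top layer is never empty.

**Termination.** A descending arc remains descending when the top layer is split. Each pair of alternatives is therefore reversed at most once. So Lemma 4 returns a new tournament at most $\binom m2$ times, where $m=14q^2$. The procedure thus stops after polynomially many iterations, and it stops only by solving the X3C instance. □

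**Corollary 2.** *For each $m$, fix any voting tree in which every alternative labels at least one leaf. For the resulting rule, PW and PcW are NP-hard under Turing reductions.*

*Proof.* For odd $n$, the rule is resolute and majoritarian. Suppose that every member of $U$ beats every non-member. By induction, a member of $U$ wins each subtree that has a leaf labeled by a member of $U$. So the Smith criterion holds. □

## 5. Polynomial-time Algorithms for a Condorcet Method

We now show that Theorem 1 fails when the number of permitted ties is zero. Call $P_{poset}$ *safe* if every extension has a Condorcet winner.

**Theorem 4.** *Whether a profile of partial orders is safe can be decided in polynomial time.*

Let $W$ be the set of alternatives that are the Condorcet winner of some extension. An alternative $c$ is in $W$ exactly when, for each $d\ne c$, fewer than $n/2$ of the partial orders have $d\succ c$. It is the Condorcet winner of all extensions exactly when, for each $d\ne c$, more than $n/2$ of them have $c\succ d$ (Konczak & Lang, 2005).

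We use two standard facts about a partial order. First, any two of its extensions are connected, through extensions, by swaps of adjacent alternatives. Second, call a set an *upper set* if it contains everything above each of its members. Then any chain of upper sets occurs as a chain of initial segments of some extension. Moreover, each difference between consecutive sets in the chain can be ordered in any way that respects the partial order.

A *switch* $(d,a,i)$ is a swap of adjacent alternatives in vote $i$ that turns an extension with Condorcet winner $d$ into an extension with Condorcet winner $a\ne d$. Such a swap changes $D(d,a)$ from $1$ to $-1$, so switches exist only for odd $n$.

**Lemma 5.** *In a safe profile, if $(d,a,i)$ and $(d,b,j)$ are switches with $a\ne b$, then $i=j$.*

*Proof.* Call a set $U$ *admissible* for voter $v$ if it is the set of alternatives ranked above $d$ in some extension of $O_v$. Equivalently, $d\notin U$ and both $U$ and $U\cup\{d\}$ are upper sets. Unions of admissible sets are admissible. We can pass from an admissible set to any admissible superset by adding one alternative at a time, from the top down, while remaining admissible.

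A *position* is a tuple $\mathbf U=(U_1,\dots,U_n)$ of admissible sets. It determines the set $\Lambda(\mathbf U)$ of alternatives that beat $d$. Since the profile is safe and $n$ is odd, we have:

$(*)$ If $\Lambda(\mathbf U)=\{e\}$, then $e$ is the Condorcet winner of every extension with position $\mathbf U$.

Call $(\mathbf U,v,e)$ *critical* if $\Lambda(\mathbf U)=\emptyset$ and adding $e$ to $U_v$ gives a position with $\Lambda=\{e\}$.

**Claim 1.** *If $(\mathbf U,v,e)$ and $(\mathbf U,v',e')$ are critical and $v\ne v'$, then $e=e'$.*

*Proof.* Take an extension with position $\mathbf U$ in which $e$ immediately follows $d$ in vote $v$, and $e'$ immediately follows $d$ in vote $v'$. Suppose that $e\ne e'$. By $(*)$, swapping $d$ with $e$ in vote $v$ gives a profile in which $e$ beats $e'$. Swapping $d$ with $e'$ in vote $v'$ instead gives a profile in which $e'$ beats $e$. Neither swap changes $D(e,e')$, a contradiction. □

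**Claim 2.** *Let $(\mathbf U,v,e)$ be critical, and let $v'\ne v$ satisfy $e\in U_{v'}$. Then the triple remains critical when $U_{v'}$ is replaced by any admissible superset.*

*Proof.* Add the new alternatives one at a time. Each added alternative $e'$ differs from $e$. By Claim 1, adding it cannot make $e'$ beat $d$. It also leaves $D(d,e)$ unchanged. □

Suppose now that $i\ne j$. The two switches give critical triples $(\mathbf U,i,a)$ and $(\mathbf U',j,b)$. Let $\mathbf A$ be $\mathbf U$ with $a$ added to $U_i$, and let $\mathbf B$ be $\mathbf U'$ with $b$ added to $U'_j$. Call a voter $v$ *crossed* if $A_v$ contains $a$ but not $b$, while $B_v$ contains $b$ but not $a$.

We can eliminate the crossed voters one at a time. If $v\ne j$ is crossed, then $b\in U'_v$, and Claim 2 lets us replace $U'_v$ by $A_v\cup B_v$. If $j$ is crossed, then $a\in U_j$ because $j\ne i$, and Claim 2 lets us replace $U_j$ by $A_j\cup B_j$. So assume that no voter is crossed.

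We choose extensions $P_A$ and $P_B$, with positions $\mathbf A$ and $\mathbf B$, such that no voter has both $a\succ b$ in $P_A$ and $b\succ a$ in $P_B$. This is automatic when $O_v$ compares $a$ and $b$. When it does not, we can put $b$ above $a$ in $P_A$ unless $A_v$ contains $a$ but not $b$. Likewise, we can put $a$ above $b$ in $P_B$ unless $B_v$ contains $b$ but not $a$. Since $v$ is not crossed, one of these options is available.

It follows that $D_{P_A}(a,b)\le D_{P_B}(a,b)$. But by $(*)$, $a$ beats $b$ in $P_A$ and $b$ beats $a$ in $P_B$. This is a contradiction. □

**Lemma 6.** *If the profile is safe and $|W|\ge3$, then there is a voter $i$ such that, in every extension, the Condorcet winner is the member of $W$ that vote $i$ ranks highest.*

*Proof.* Form a graph on $W$ by joining $d$ and $a$ whenever some $(d,a,v)$ is a switch. Switches are reversible, and the graph is connected because extensions are connected by swaps. By Lemma 5, switches on two distinct edges with a common endpoint involve the same voter. The graph has at least three vertices, so all switches involve a single voter $i$. The Condorcet winner therefore depends only on vote $i$.

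Suppose that a vote $V_i$ yields the winner $d$ but ranks some $a\in W$ above $d$. Fix the other votes, and choose a vote $V'_i$ that yields the winner $a$. Then $a$ beats $d$ under $V'_i$. Replacing $V'_i$ by $V_i$ does not decrease $D(a,d)$, so $a$ also beats $d$ under $V_i$. This is a contradiction. □

**Algorithm 1 (Deciding whether a profile is safe)**

1. Compute $W$. If $W=\emptyset$, answer no. If $W=\{a\}$, answer whether $a$ is the Condorcet winner of all extensions.
2. If $|W|\ge2$ and $n$ is even, answer no.
3. If $|W|=2$, answer yes unless there are distinct $a,b\in W$, an alternative $e\notin W$, and an extension in which $a$ beats $b$ and $e$ beats $a$.
4. If $|W|\ge3$, answer yes exactly when some voter $i$ has the following property. For all $a\in W$ and $e\ne a$, there is no extension in which vote $i$ ranks $a$ highest in $W$ and $e$ beats $a$.

*Proof of Theorem 4.* Step 1 is clearly correct. Step 2 is correct because a safe profile with $|W|\ge2$ has a switch. In the remaining steps $n$ is odd. In Step 3, the profile is safe exactly when the winner of the contest within $W$ always beats everything else. The condition in Step 4 is clearly sufficient, and it is necessary by Lemma 6.

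We can test whether given comparisons are consistent with a partial order by checking for cycles. For Step 3, fix $a,b,e$ and list, for each vote, the feasible joint orientations of $\{a,b\}$ and $\{e,a\}$. Dynamic programming over the two vote counts then decides the condition.

For Step 4, fix $i,a,e$. If $O_i$ does not allow $a$ to be highest in $W$, then the extension in question does not exist. Otherwise, add these comparisons to $O_i$ and count the partial orders that permit $e\succ a$. The extension exists exactly when this count exceeds $n/2$. □

**Corollary 3.** *Consider the two rules that elect the Condorcet winner if there is one, and otherwise elect, respectively, (i) all alternatives, or (ii) the first voter's top choice. For both rules, PW, PcW, NW and NcW are in P. The first rule is anonymous and neutral. The second is resolute, neutral and Pareto efficient.*

*Proof.* Assume that $m\ge2$. Under the first rule:

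- $c$ is a possible co-winner exactly when $c\in W$ or the profile is not safe;
- $c$ is a possible winner exactly when $c\in W$;
- $c$ is a necessary co-winner exactly when $W\subseteq\{c\}$;
- $c$ is a necessary winner exactly when $W=\{c\}$ and the profile is safe.

Under the second rule, $c$ is a possible winner exactly when $c\in W$, or $c$ is maximal in $O_1$ and the profile obtained by putting $c$ at the top of $O_1$ is not safe. It is a necessary winner exactly when no other alternative is a possible winner. The stated axioms are immediate. □

## 6. Conclusion and Future Work

The hardness of computing possible winners under the usual Condorcet methods follows from their axioms. Unless NP = RP, every rule with a tractable possible co-winner problem sometimes elects an alternative that loses to an undefeated alternative with at most $m^\varepsilon$ ties. Unless P = NP, every tractable majoritarian rule sometimes elects an alternative outside the top cycle. Since possible winner problems reduce to swap bribery (Elkind, Faliszewski, & Slinko, 2009), the hardness carries over to that problem.

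Theorem 1 has no counterpart for necessary winners, which are tractable for maximin (Xia & Conitzer, 2011). It also has none for coalitional manipulation, which is tractable for Schulze (Gaspers, Kalinowski, Narodytska, & Walsh, 2013).

Three questions remain open. First, we have not determined whether the Smith criterion alone implies hardness. Theorem 1 covers all rules that select from the Schwartz set, which equals the top cycle when there are no ties, but its proof relies on ties. Theorem 3 avoids ties but needs the rule to be majoritarian. Second, we do not know whether Theorems 1 and 2 hold under deterministic reductions for rules that are not pairwise. Third, we leave open whether some tractable rule is Condorcet consistent with $k$ ties for a constant $k\ge1$.
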